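# A direct Galerkin proof of the existence of martingale solutions in nonlinear stochastic fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tawri and Čanić proved that the two-dimensional Navier–Stokes equations, coupled to an elastic wall across a moving interface and driven by multiplicative noise, have a martingale solution up to a positive stopping time. We give a short, self-contained proof. It uses one sequence of finite-dimensional stochastic differential equations and one stochastic compactness argument. It needs no splitting, penalisation, artificial displacement, regularised geometry or fixed point argument.

## 1. Known results and what is new

The theorem is due to Tawri and Čanić [TC]. They discretise time by Lie splitting, replace the geometry by a cut-off displacement, and penalise the divergence. Each fluid step is solved by a Galerkin method, Brouwer's theorem and a measurable selection. Tightness comes from time-translation estimates, whose test functions are built by extending, squeezing and mollifying the velocity. Two Skorokhod limits follow, and the second needs another squeezing construction. The splitting approach is also used in the book [CKMT, Ch. 9] and in the extensions [T1, T2].

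The other approach I know for an incompressible fluid with a randomly moving elastic wall is that of Breit, Mensah and Moyo [BMM]; see also [BM]. It treats a different model, with transport noise in the shell. It has three stages: a Galerkin limit for a linearised and regularised problem, a fixed point argument, and removal of the regularisation. It also uses a fractional regularity estimate and the compactness theorem of [MS]. The strong solutions of [BHR] concern a fixed interface.

**What is new** is a direct proof, based on three observations.

1. The full nonlinear problem can be projected onto a divergence-free basis that moves with the unknown wall. The result is an ordinary SDE with an exact energy balance.
2. Compactness follows from two short estimates on high modes, one for the velocity and one for the wall (Lemma 4).
3. Only countably many fixed basis elements need to pass through the limit. All adapted test processes are recovered afterwards, by a backward time average.

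The proof also gives moments of all orders, a larger class of test processes, and a stopping time that involves only the height of the wall. It proves the existence statement of [TC] and makes no claim about the convergence of their scheme.

Several ingredients are known.

- Piola-transformed bases appear in [LR], and Piola-transformed test functions in [BMM]. A Galerkin construction for a deterministic beam problem is in [SS].
- Korn's equality and the division of the basis into wall and interior modes go back to [CDEG].
- Gaining compactness of the wall by testing with an extension of its displacement is an idea of [MS].
- The velocity estimate follows Hopf [H], and the probabilistic outline follows [B, FG].

We use only textbook facts about Sobolev spaces, Itô calculus [DZ] and weak convergence of measures [EK].

## 2. The theorem

Fix $L,R,T,\nu>0$ and $P=(P_{in},P_{out})\in L^2(0,T)^2$. Let $I=(0,L)$ and $\mathcal O=I\times(0,1)$, with coordinates $(z,r)$ and top side $\Gamma=I\times\{1\}$. A prime denotes $\partial_z$. For a displacement $\eta$ we always write $h=R+\eta$.

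The map $(z,r)\mapsto(z,hr)$ takes $\mathcal O$ onto the fluid domain. It turns the gradient into
$$\nabla^\eta=\Big(\partial_z-\frac{rh'}{h}\partial_r,\ \frac1h\partial_r\Big).$$
Let $D^\eta$ and $\operatorname{div}^\eta$ be the corresponding symmetric gradient and divergence.

Put $\mathbf L^p=L^p(\mathcal O)^2\times L^p(I)$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathbf L^2$. Define the Hilbert spaces
$$\begin{aligned}
\mathscr U&=\{(u,v):u\in H^1(\mathcal O)^2,\ u=(0,v)\text{ on }\Gamma,\ u_2=0\text{ on }\partial\mathcal O\setminus\Gamma\},\\
\mathscr D&=\{(q,\psi)\in\mathscr U:\psi\in H^2_0(I)\},
\end{aligned}$$
with squared norms $\|u\|_{H^1}^2$ and $\|q\|_{H^1}^2+\|\psi\|_{H^2}^2$.

For $U=(u,v)$ and $Q=(q,\psi)$, let $\hat u=u-(0,rv)$ and set
$$(U,Q)_\eta=\int_{\mathcal O}h\,u\cdot q+\int_Iv\psi,\qquad a(\eta,\psi)=\int_I(\eta'\psi'+\eta''\psi''),$$
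$$\mathcal P(t;q)=P_{in}(t)\int_0^1q_1(0,r)\,dr-P_{out}(t)\int_0^1q_1(L,r)\,dr,$$
$$\begin{aligned}
f(t,\eta,U;Q)={}&\frac12\int_{\mathcal O}v\,u\cdot q-\frac12\int_{\mathcal O}h\big[(\hat u\cdot\nabla^\eta)u\cdot q-(\hat u\cdot\nabla^\eta)q\cdot u\big]\\
&-2\nu\int_{\mathcal O}h\,D^\eta u:D^\eta q+\mathcal P(t;q).
\end{aligned}$$

Fix a trace-class covariance on a separable Hilbert space $\mathfrak U$, with Cameron–Martin space $\mathfrak U_0$. The noise coefficient $G$ maps $\mathbf L^2\times L^\infty(I)$ into the Hilbert–Schmidt operators from $\mathfrak U_0$ to $\mathbf L^2$. We assume that $G$ is Lipschitz on bounded sets and that
$$\|G(U,\eta)\|_{HS}\le C(1+\|\eta\|_\infty)(1+\|U\|).$$
The assumption of [TC] implies this, once their $G$ is extended by continuity from the dense subspace $\mathscr U\subset\mathbf L^2$.

Finally, put
$$\Lambda(\eta,U)=1+\sup_{t\le T}\|\eta\|_{H^2}^2+\operatorname*{ess\,sup}_{t\le T}\|U\|^2+\int_0^T\|U\|_{\mathscr U}^2\,dt,$$
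$$\tau(\eta)=T\wedge\inf\{t:\ \min_zh(t,z)\le\delta\ \text{ or }\ \max_zh(t,z)\ge K\}.$$

**Theorem.** *Let $U_0=(u_0,v_0)\in\mathbf L^2$ and $\eta_0\in H_0^2(I)$, with $0<\delta<R+\eta_0<K$ on $[0,L]$. There exist a filtered probability space satisfying the usual conditions, a Wiener process $W$ with the given covariance, and progressively measurable processes $U=(u,v)$ in $\mathscr U$ and $\eta$ in $H_0^2(I)$, with the following properties.*

*(a) $\Lambda(\eta,U)$ has moments of all orders. Almost surely, $\eta(t)=\eta_0+\int_0^tv\,ds$ and $\delta\le h\le K$ on $[0,T]$, and $\operatorname{div}^\eta u=0$ for a.e. $t\in(0,T)$.*

*(b) $\tau=\tau(\eta)$ is an almost surely positive stopping time.*

*(c) Let $Q=(q,\psi)$ be any adapted process whose paths are bounded in $\mathscr D$, are absolutely continuous in $\mathbf L^2$ with $\dot Q\in L^2(0,T;\mathbf L^2)$, and satisfy $\operatorname{div}^\eta q=0$ for a.e. $t<\tau$. Then almost surely, for a.e. $t<\tau$,*
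$$\begin{aligned}
(U(t),Q(t))_{\eta(t)}={}&(U_0,Q(0))_{\eta_0}+\int_0^t\big[(U,\dot Q)_\eta+f(s,\eta,U;Q)-a(\eta,\psi)\big]ds\\
&+\int_0^t(Q,G(U,\eta)\,dW).
\end{aligned}\tag{1}$$

This contains the main theorem of [TC]. Equation (1) is the weak formulation in their Definition 1, where the outlet $z=L$ is written $z=1$. Their test processes have $C^1$ paths in $\mathscr D$, so (c) covers them.

Their solution is stopped when $\min h\le\delta$ or $\|h\|_{H^s}\ge1/\delta$, for a fixed $s\in(\frac32,2)$. Since $H^s\subset L^\infty$, that time is at most $\tau$ when $K$ is large. It is positive under their hypothesis $\|R+\eta_0\|_{H^2}<1/\delta$, because (a) gives $\eta\in C([0,T];H^s)$ by interpolation.

**Conventions.** Call $\eta\in H_0^2(I)$ *admissible* if $\delta\le h\le K$. Constants $C$ depend only on the data, including $\delta$ and $K$. The symbol $C_\eta$ denotes a bound of the form $C(1+\|\eta\|_{H^2})^C$.

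The embedding $\mathscr U\subset\mathbf L^2$ is compact, and
$$\|U\|_{\mathbf L^4}^2\le C\|U\|\,\|U\|_{\mathscr U}.\tag{2}$$
For $u$, this is Ladyzhenskaya's inequality. For $v$, use $H^{1/4}(I)\subset L^4(I)$, interpolation, and the trace bound $\|v\|_{H^{1/2}}\le C\|u\|_{H^1}$.

## 3. The Piola map

For $\eta\in C^1(\bar I)$ with $h>0$, define mutually inverse operators on $\mathbf L^2$ by
$$J_\eta(q,\psi)=\big((hq_1,\ q_2-rh'q_1),\psi\big),\qquad A_\eta(w,\psi)=\Big(\big(\tfrac{w_1}{h},\ w_2+\tfrac{rh'}{h}w_1\big),\psi\Big).$$
Both depend continuously, in operator norm, on $\eta\in C^1(\bar I)$. The first is affine in $\eta$:
$$J_{\eta+\xi}=J_\eta+S_\xi,\qquad S_\xi(q,\psi)=\big((\xi q_1,-r\xi'q_1),0\big).$$

**Lemma 1.** *Let $\eta$ be admissible, and let $U,Q\in\mathscr U$.*

*(i) $J_\eta$ and $A_\eta$ preserve each of $\mathbf L^2$, $\mathscr U$ and $\mathscr D$, with norms at most $C_\eta$. If $(w,\psi)=J_\eta Q$, then $\operatorname{div}w=h\operatorname{div}^\eta q$.*

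*(ii) The form*
$$c_\eta(\xi,u,q)=\int_{\mathcal O}\xi\,\big[(u_1+rh'u_2)q_1+r\,\partial_z(hu_2q_1)\big]$$
*satisfies $|c_\eta(\xi,u,q)|\le C_\eta\|\xi\|_{L^4(I)}\|u\|_{H^1}\|q\|_{H^1}$. For $\xi\in H_0^2(I)$,*
$$(U,A_\eta S_\xi Q)_\eta=c_\eta(\xi,u,q).\tag{3}$$

*(iii) If $\operatorname{div}^\eta u=0$, then*
$$2\int_{\mathcal O}h|D^\eta u|^2=\int_{\mathcal O}h|\nabla^\eta u|^2,\qquad|\mathcal P(t;u)|\le C|P(t)|\,\|U\|.$$

*Proof.* (i) For $\phi\in H^1(\mathcal O)$ we have $\sup_z\|\phi(z,\cdot)\|_{L^2(0,1)}\le C\|\phi\|_{H^1}$. Hence, for a function $\theta$ of $z$ alone,
$$\|\theta\phi\|_{H^1(\mathcal O)}\le C\|\theta\|_{H^1(I)}\|\phi\|_{H^1(\mathcal O)}.\tag{4}$$
Apply this with $\theta=h$, $1/h$ and $h'$ to get the bounds.

The boundary conditions are preserved because $rh'q_1$ vanishes on all of $\partial\mathcal O$. Indeed, $q_1=0$ on the top, $r=0$ on the bottom, and $h'=0$ on the sides. The same applies to $rh'w_1/h$. Finally,
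$$\operatorname{div}w=h\partial_zq_1-rh'\partial_rq_1+\partial_rq_2=h\operatorname{div}^\eta q.$$

(ii) The bound follows from Hölder's inequality and $H^1\subset L^4$. The left side of (3) equals
$$\int_{\mathcal O}\big[\xi(u_1+rh'u_2)q_1-r\xi'hu_2q_1\big].$$
Integrate the last term by parts in $z$.

(iii) Pointwise,
$$2|D^\eta u|^2=|\nabla^\eta u|^2+(\operatorname{div}^\eta u)^2-2\det\nabla^\eta u,\qquad h\det\nabla^\eta u=\det\nabla u.$$
So we need $\int_{\mathcal O}\det\nabla u=0$. By density we may take $u_1$ smooth and zero near $\Gamma$. Then, with $n$ the outer normal,
$$\int_{\mathcal O}\det\nabla u=\int_{\partial\mathcal O}u_2\,(n_2\,\partial_zu_1-n_1\,\partial_ru_1)=0,$$
since $u_2=0$ off $\Gamma$.

By (i), the flux $j(z)=\int_0^1hu_1\,dr$ satisfies $j'=-v$. Thus $\|j\|_\infty\le C\|U\|$. Since $h=R$ at $z=0,L$, this bounds $\mathcal P$. ∎

By (i), the test fields allowed by the geometry $\eta$ are exactly the fields $A_\eta e$, with $e$ in the *fixed* Hilbert space
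$$\mathcal S=\{(w,\psi)\in\mathscr D:\operatorname{div}w=0\}.$$
Suppose that $e$ is constant, $Q=A_\eta e$, and $\dot\eta=v\in H_0^2$. Differentiating $J_\eta Q=e$ gives $\dot Q=-A_\eta S_vQ$, so
$$(U,\dot Q)_\eta=-c_\eta(v,u,q).\tag{5}$$
We therefore define, for every $U\in\mathscr U$ and $e\in\mathcal S$,
$$F(t,\eta,U;e)=f(t,\eta,U;Q)-c_\eta(v,u,q),\qquad Q=(q,\psi)=A_\eta e.$$

**Lemma 2.** *For fixed $e$ we can write*
$$F(t,\eta,U;e)=\langle\ell_0(t,\eta)+\ell_1(\eta)U,\ U\rangle,$$
*where $\ell_0(t,\eta)\in\mathscr U^*$ and $\ell_1(\eta)\in\mathcal L(\mathbf L^4,\mathscr U^*)$ are locally Lipschitz on $\{\eta\in H_0^2:h>0\}$, uniformly in $t$. For admissible $\eta$,*
$$\|\ell_0\|\le C_\eta(1+|P(t)|)\|e\|_{\mathscr U},\qquad\|\ell_1\|\le C_\eta\|e\|_{\mathscr U}.$$
*In particular,*
$$|F(t,\eta,U;e)|\le C_\eta\big(1+|P(t)|+\|U\|_{\mathbf L^4}\big)\|U\|_{\mathscr U}\|e\|_{\mathscr U}.\tag{6}$$

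*Proof.* The viscous and pressure terms make up $\ell_0$. Each remaining term has a leading factor $v$ or $\hat u$, which we take as the argument of $\ell_1$. Its other two factors, $u$ and $q$, carry at most one derivative between them. Hölder's inequality with exponents $4,2,4$ and Lemma 1(i) give the bounds.

By (4), $\ell_0$ and $\ell_1$ are bounded polynomial expressions in $h,1/h,h'\in H^1(I)$, so they are locally Lipschitz. Only the pressure term depends on $t$. It does not depend on $\eta$, because $h=R$ at $z=0,L$. ∎

## 4. The Galerkin system

Let $(\varphi_j)$ be the eigenfunctions of the form $a$ on $H_0^2(I)$. They form an orthogonal basis of both $L^2(I)$ and $(H_0^2,a)$. Let $\pi_m$ be the orthogonal projection onto the first $m$ of them, and put $\pi_m^\perp=1-\pi_m$.

The formula
$$B\psi=\Big(\Big(-2(1-r)\int_0^z\psi,\ \ r(2-r)\psi\Big),\psi\Big)$$
maps $H_0^2(I)$ into $\mathcal S$. It satisfies $\|B\psi\|\le C\|\psi\|_{L^2}$ and $\|B\psi\|_{\mathscr U}\le C\|\psi\|_{H^1}$.

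Put $e_{2j-1}=B\varphi_j$, and let $(e_{2j})$ be an orthonormal basis of $\{(w,\psi)\in\mathcal S:\psi=0\}$. Write $e_k=(w_k,\psi_k)$. The $e_k$ are linearly independent. Their span is dense in $\mathcal S$, because $e=B\psi+(e-B\psi)$ for $e=(w,\psi)$. Let $\mathcal S_n=\operatorname{span}(e_1,\dots,e_n)$.

Given $\eta$ and $p\in\mathbb R^n$, put
$$Q_k=A_\eta e_k,\qquad M=\big((Q_j,Q_k)_\eta\big)_{j,k\le n},\qquad\Phi_n(\eta,p)=\sum_{k\le n}(M^{-1}p)_kQ_k.$$
Thus $U=(u,v)=\Phi_n(\eta,p)$ is the unique element of $A_\eta\mathcal S_n$ with momenta $(U,Q_k)_\eta=p_k$.

With this $U$, consider the following SDE for $\eta\in\eta_0+\operatorname{span}(\psi_1,\dots,\psi_n)$ and $p\in\mathbb R^n$:
$$\begin{aligned}
d\eta&=v\,dt,\\
dp_k&=\big[F(t,\eta,U;e_k)-a(\eta,\psi_k)\big]dt+(Q_k,G(U,\eta)\,dW),
\end{aligned}\tag{7}$$
with $\eta(0)=\eta_0$ and $p_k(0)=(U_0,A_{\eta_0}e_k)_{\eta_0}$. By (5), this is just (1) tested with $Q_1,\dots,Q_n$.

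The coefficients are locally Lipschitz on $\{h>0\}$, and locally bounded by a multiple of $1+|P(t)|$. So on any stochastic basis, (7) has a unique solution until it leaves every compact subset of $\{h>0\}$. Call it $(\eta_n,p_n)$, with velocity $U_n$.

We stop at $\tau_n=\tau(\eta_n)$. For $t>\tau_n$, keep $\eta_n$ and $p_n$ constant and set $U_n=0$.

**Lemma 3.** *The solution exists up to $\tau_n$, and $\Lambda_n=\Lambda(\eta_n,U_n)$ satisfies $\sup_n\mathbb E\Lambda_n^\kappa<\infty$ for every $\kappa\ge2$.*

*Proof.* Drop the index $n$. Put $\alpha=M^{-1}p$ and
$$E=\tfrac12(U,U)_\eta+\tfrac12a(\eta,\eta)=\tfrac12\,p\cdot M^{-1}p+\tfrac12a(\eta,\eta).$$
Since $U(0)$ is a $(\cdot,\cdot)_{\eta_0}$-orthogonal projection of $U_0$, we have $E(0)\le C$.

Let $(\mathfrak f_i)$ be an orthonormal basis of $\mathfrak U_0$, and put $\gamma_i=((Q_k,G\mathfrak f_i))_{k\le n}$. The paths of $\eta$ are $C^1$, so Itô's formula gives
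$$dE=\alpha\cdot dp+\Big[-\tfrac12\alpha\cdot\dot M\alpha+a(\eta,v)+\tfrac12\sum_i\gamma_i\cdot M^{-1}\gamma_i\Big]dt.$$
By (5),
$$\tfrac12\alpha\cdot\dot M\alpha=\tfrac12\int_{\mathcal O}v|u|^2-c_\eta(v,u,u).$$
The same two terms occur in $\alpha\cdot dp$, so they cancel. The elastic terms cancel too, and the convective term vanishes by antisymmetry. With Lemma 1(iii), what remains is
$$dE+\nu\int_{\mathcal O}h|\nabla^\eta u|^2\,dt=\Big[\mathcal P(t;u)+\tfrac12\sum_i\gamma_i\cdot M^{-1}\gamma_i\Big]dt+(U,G\,dW).$$

Up to $\tau_n$ we have
$$\gamma_i\cdot M^{-1}\gamma_i=\max\{(Q,G\mathfrak f_i)^2:Q\in A_\eta\mathcal S_n,\ (Q,Q)_\eta=1\}\le C\|G\mathfrak f_i\|^2.$$
So the bracket is at most $C(1+|P|^2+E)$. The quadratic variation of the martingale grows at rate at most $C(1+E)^2$.

Stop also when $E$ reaches $N$. For the stopped processes, the Burkholder–Davis–Gundy (BDG) and Hölder inequalities give
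$$\mathbb E\Big(\sup_{[0,t]}E+\int_0^t\!\!\int_{\mathcal O}h|\nabla^\eta u|^2\Big)^\kappa\le C_\kappa+C_\kappa\int_0^t\mathbb E\sup_{[0,s]}E^\kappa\,ds,$$
where the dissipation integral is stopped as well. Gronwall's lemma bounds the left side independently of $n$ and $N$.

The set $\{\delta\le h\le K,\ E\le N\}$ is compact in the state space, and the probability of reaching $E=N$ tends to zero as $N\to\infty$. So the solution exists up to $\tau_n$, and the bound holds without the extra stopping. To finish, use Cauchy–Schwarz and
$$\|U\|_{\mathscr U}^2\le C_\eta\Big(\|U\|^2+\int_{\mathcal O}h|\nabla^\eta u|^2\Big).\qquad∎$$

## 5. High modes and tightness

There are numbers $\varepsilon_m\to0$ such that, for $e\in\mathcal S$, $U=(u,v)\in\mathscr U$ and $\psi\in H_0^2$,
$$\begin{gathered}
\operatorname{dist}_{\mathbf L^2}(e,\mathcal S_m)\le\varepsilon_m\|e\|_{\mathscr U},\qquad\|\pi_m^\perp v\|_{L^2}\le\varepsilon_m\|U\|_{\mathscr U},\\
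\|\pi_m^\perp\psi\|_{H^1}\le\varepsilon_m\|\psi\|_{H^2}.
\end{gathered}\tag{8}$$
Indeed, the $L^2$ distances to $\mathcal S_m$ and to the range of $\pi_m$ are 1-Lipschitz and tend to zero pointwise. So they tend to zero uniformly on the relevant unit balls, which are precompact in $L^2$. For the last inequality, use also $\|\zeta'\|_{L^2}^2\le\|\zeta\|_{L^2}\|\zeta''\|_{L^2}$ with $\zeta=\pi_m^\perp\psi$.

For $n\ge m$, put
$$U_n^m=\mathbf 1_{[0,\tau_n]}\,\Phi_m\big(\eta_n,(p_{n,k})_{k\le m}\big).$$
This is the $(\cdot,\cdot)_{\eta_n}$-orthogonal projection of $U_n$ onto $A_{\eta_n}\mathcal S_m$. For $n<m$, put $U_n^m=U_n$.

**Lemma 4.** *As $m\to\infty$,*
$$\sup_n\mathbb E\int_0^T\|U_n-U_n^m\|^2dt\to0,\qquad\sup_n\mathbb E\int_0^{\tau_n}\|\pi_m^\perp\eta_n\|_{H^2}^2\,dt\to0.$$

The second estimate is needed for the viscous term. There $\nabla u_n$, which converges only weakly, is multiplied by the gradient of $A_{\eta_n}e_k$, which contains $\eta_n''$.

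*Proof.* Drop the index $n$ from $\eta$ and $U$. An orthogonal projection is a best approximation, so Lemma 1(i) and (8) give
$$\|U-U^m\|\le C_\eta\operatorname{dist}_{\mathbf L^2}(J_\eta U,\mathcal S_m)\le C_\eta\varepsilon_m\|U\|_{\mathscr U}.$$
Lemma 3 now gives the first claim.

For the second, put $\zeta=\pi_m^\perp(\eta-\eta_0)$ and $e=B\zeta$. By the choice of basis, $e=\sum_{k\le n}y_ke_k$, where $y$ is adapted, is $C^1$ on $[0,\tau_n]$, and has $y(0)=0$. By (8),
$$\|e\|_{\mathscr U}\le C_\eta\varepsilon_m,\qquad\|\dot e\|=\|B\pi_m^\perp v\|\le C\varepsilon_m\|U\|_{\mathscr U}.$$
The product rule for $y\cdot p$ gives
$$\begin{aligned}
\int_0^{\tau_n}a(\eta,\zeta)\,dt={}&-(U,A_\eta e)_\eta\big|_{t=\tau_n}+\int_0^{\tau_n}\big[(U,A_\eta\dot e)_\eta+F(t,\eta,U;e)\big]dt\\
&+\int_0^{\tau_n}(A_\eta e,G\,dW).
\end{aligned}$$
The stochastic integral has mean zero, by Lemma 3. By (6), the other terms on the right are bounded by $C\varepsilon_m\Lambda_n^C$. On the left,
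$$2a(\eta,\zeta)\ge a(\pi_m^\perp\eta,\pi_m^\perp\eta)-a(\pi_m^\perp\eta_0,\pi_m^\perp\eta_0).$$
Taking expectations,
$$\mathbb E\int_0^{\tau_n}\|\pi_m^\perp\eta\|_{H^2}^2\,dt\le C\varepsilon_m+C\|\pi_m^\perp\eta_0\|_{H^2}^2\to0.\qquad∎$$

**Lemma 5.** *The variables $X_n=(\eta_n,U_n,W)$ are tight in*
$$\mathcal X=C([0,T];C^1(\bar I))\times L^2(0,T;\mathbf L^2)\times C([0,T];\mathfrak U).$$

*Proof.* The law of $W$ is fixed. A set of paths that is bounded in $H^2$ and uniformly Lipschitz in $L^2$ is precompact in $C([0,T];C^1)$, by interpolation and Arzelà–Ascoli. So Lemma 3 makes $(\eta_n)$ tight.

Fix $k$. By (2) and (6), the drift of $p_{n,k}$ has $L^{4/3}(0,T)$ norm at most $C_k\Lambda_n^C$. Here the pressure term is bounded directly by $C_k|P|$, and the other terms by $C_k\Lambda_n^C(1+\|U_n\|_{\mathscr U}^{3/2})$. The diffusion coefficient is bounded by $C_k\Lambda_n^C$. Hölder's inequality and BDG give
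$$\mathbb E|p_{n,k}(t)-p_{n,k}(s)|^8\le C_k|t-s|^2.$$
The initial value does not depend on $n$, so $(p_{n,k})_{n\ge k}$ is tight in $C[0,T]$ by Kolmogorov's criterion.

For fixed $m$ and $n\ge m$, the variable $U_n^m\in L^2(0,T;\mathbf L^2)$ is a fixed continuous function of $(\eta_n,(p_{n,k})_{k\le m},\tau_n)$. Hence $(U_n^m)_n$ is tight.

By Lemma 4, for every $\varepsilon>0$ there is therefore a compact set whose $\varepsilon$-neighbourhood contains each $U_n$ with probability at least $1-\varepsilon$. In a complete separable metric space this is equivalent to tightness [EK, Ch. 3, Thm 2.2]. ∎

## 6. The limit

We need a standard fact about stochastic integrals; compare [B] and [DGT, Lemma 2.1].

**Lemma 6.** *Consider pairs $(g,W)$ in which, for some filtration, $W$ is a Wiener process with the given covariance and $g$ is progressive with paths in $L^2(0,T;\mathfrak U_0^*)$.*

*(i) For any random variable $Y$, the law of $(Y,g,W)$ determines the law of $(Y,\int_0^\cdot g\,dW)$.*

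*(ii) If such pairs $(g_n,W_n)$ converge almost surely to such a pair $(g,W)$ in $L^2(0,T;\mathfrak U_0^*)\times C([0,T];\mathfrak U)$, then the integrals converge uniformly in time, in probability.*

*Proof.* Divide $[0,T]$ into $l$ equal intervals. Let $\Theta_lg$ be zero on the first interval. On each later interval, let it be the mean of $g$ over the preceding one, truncated to the first $l$ eigendirections of the covariance.

The operators $\Theta_l$ are contractions of $L^2(0,T;\mathfrak U_0^*)$ and converge strongly to the identity. The integral of $\Theta_lg$ is a finite sum, which depends continuously on $(g,W)$. Stopping and Doob's inequality give, for $\alpha,\beta>0$,
$$\mathbb P\Big(\sup_t\Big|\int_0^t(g-\Theta_lg)\,dW\Big|>\alpha\Big)\le\frac{\beta}{\alpha^2}+\mathbb P\big(\|g-\Theta_lg\|_{L^2}^2>\beta\big).$$
This proves (i). It also proves (ii), because
$$\|g_n-\Theta_lg_n\|_{L^2}\le2\|g_n-g\|_{L^2}+\|g-\Theta_lg\|_{L^2}.\qquad∎$$

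**The stochastic basis.** By the theorems of Prokhorov and Skorokhod, a subsequence of $(X_n)$ has copies that converge almost surely in $\mathcal X$. Write them as
$$(\eta_n,U_n,W_n)\to(\eta,U,W).$$
Put again $\tau_n=\tau(\eta_n)$ and $\Lambda_n=\Lambda(\eta_n,U_n)$.

Give the limit the usual augmentation of the filtration generated by the continuous process $(\eta(t),\int_0^tU\,ds,W(t))$. Do the same for each copy. Independence of the increments of $W$ from the past of this process is a property of the law, and it survives convergence in law. So $W_n$ and $W$ are Wiener processes for their respective filtrations.

A progressive representative of $U$ is $\lim_{j\to\infty}j\int_{(t-1/j)^+}^tU\,ds$ where this limit exists in $\mathbf L^2$ and lies in $\mathscr U$, and zero elsewhere. We choose representatives of the $U_n$ in the same way.

**Proof of (a) and (b).** Set $\Lambda=\infty$ unless $\eta$ takes values in $H_0^2$ and $U\in L^2(0,T;\mathscr U)$. Then $\Lambda$ is lower semicontinuous on $\mathcal X$. Fatou's lemma and Lemma 3 give the moments in (a). They also give $\liminf\Lambda_n<\infty$ almost surely.

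The relations $\eta_n=\eta_0+\int_0^\cdot v_n$ and $\delta\le h_n\le K$ hold on all of $[0,T]$ and pass to the limit. So does the divergence condition, by Lemma 1(i), since $J_{\eta_n}U_n\to J_\eta U$ in $L^2(0,T;\mathbf L^2)$. This proves (a).

The process $\eta$ is adapted and continuous in $C^1(\bar I)$, and $\delta<R+\eta_0<K$. This proves (b). Uniform convergence also gives $\liminf\tau_n\ge\tau$.

**The equation for basis elements.** We claim that for every $k$, almost surely, for a.e. $t<\tau$,
$$\begin{aligned}
(U(t),A_{\eta(t)}e_k)_{\eta(t)}={}&(U_0,A_{\eta_0}e_k)_{\eta_0}+\int_0^t\big[F(s,\eta,U;e_k)-a(\eta,\psi_k)\big]ds\\
&+\int_0^t(A_\eta e_k,G(U,\eta)\,dW).
\end{aligned}\tag{9}$$
By (7) and Lemma 6(i), each copy with $n\ge k$ satisfies (9) for a.e. $t<\tau_n$.

The stochastic integrands converge almost surely in $L^2(0,T;\mathfrak U_0^*)$, because $G$ is continuous and grows linearly in $U$. By Lemma 6(ii), the stochastic integrals converge uniformly, in probability.

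Next, write
$$\eta_n-\eta=\pi_m(\eta_n-\eta)+\pi_m^\perp\eta_n-\pi_m^\perp\eta.$$
Let $n\to\infty$ and then $m\to\infty$. Lemma 4 gives
$$\int_0^{\tau_n}\|\eta_n-\eta\|_{H^2}^2\,dt\to0\quad\text{in probability}.$$
Pass to a subsequence along which these two convergences are almost sure.

Now fix a sample point outside a null set. Choose a further subsequence, depending on the point, along which $\Lambda_n$ is bounded and, for a.e. $s<\tau$,
$$\eta_n(s)\to\eta(s)\text{ in }H^2,\qquad U_n(s)\to U(s)\text{ in }\mathbf L^2.$$
Then $U_n\to U$ weakly in $L^2(0,T;\mathscr U)$ and, by (2), strongly in $L^2(0,T;\mathbf L^4)$. For $t<\tau$, Lemma 2 and dominated convergence give
$$\ell_0(\cdot,\eta_n)+\ell_1(\eta_n)U_n\to\ell_0(\cdot,\eta)+\ell_1(\eta)U\quad\text{strongly in }L^2(0,t;\mathscr U^*).$$
Pairing this with the weakly convergent $U_n$, we see that the integral of $F$ converges. The elastic term converges too, and so does the left side of (9) for a.e. $t<\tau$. Since $t<\tau_n$ for large $n$, this proves (9).

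## 7. All adapted test processes

It remains to prove (c). Replace $e_k$ on the right side of (9) by an arbitrary $e\in\mathcal S$, and call the result $\langle p(t),e\rangle$. This defines a continuous Itô process $p$ in the Hilbert space $\mathcal S^*$. Indeed, by (a) and (6), its drift is integrable in time, and its diffusion coefficient is pathwise bounded in Hilbert–Schmidt norm.

The span of the $e_k$ is dense in $\mathcal S$. So (9) shows that almost surely, for a.e. $t<\tau$,
$$\langle p(t),e\rangle=(U(t),A_{\eta(t)}e)_{\eta(t)}\quad\text{for all }e\in\mathcal S.\tag{10}$$

Let $Q$ be as in (c). Extend $\eta$ and $Q$ to negative times by their initial values, and $v$ and $\dot Q$ by zero. Put
$$e(t)=J_{\eta(t\wedge\tau)}Q(t\wedge\tau).$$
This process is adapted, continuous in $\mathbf L^2$, and pathwise bounded in $\mathscr D$. By Lemma 1(i) and continuity, it takes values in $\mathcal S$. It is progressive in $\mathcal S$, because $\mathcal S$ and $\mathbf L^2$ induce the same Borel sets on $\mathcal S$.

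For a function $g$ of time, write $g^\varepsilon(t)=\varepsilon^{-1}\int_{t-\varepsilon}^tg\,ds$. Then $e^\varepsilon$ is adapted, has Lipschitz paths in $\mathcal S$, and starts at $e(0)$. Itô's product rule gives, for $t\le\tau$,
$$\begin{aligned}
\langle p(t),e^\varepsilon(t)\rangle={}&(U_0,Q(0))_{\eta_0}+\int_0^t\big[\langle p,\partial_se^\varepsilon\rangle+F(s,\eta,U;e^\varepsilon)-a(\eta,\psi^\varepsilon)\big]ds\\
&+\int_0^t(A_\eta e^\varepsilon,G\,dW).
\end{aligned}\tag{11}$$

As $\varepsilon\to0$, we have $e^\varepsilon(t)\to e(t)$ in $\mathcal S$ for a.e. $t$, with a pathwise uniform bound. So every term except $\langle p,\partial_se^\varepsilon\rangle$ converges to the same term with $e$ in place of $e^\varepsilon$. The stochastic integral converges uniformly in probability, hence almost surely along a sequence.

For the remaining term, recall that $J_\eta$ is affine in $\eta$. For $s<\tau$,
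$$\partial_se^\varepsilon(s)=\frac{J_{\eta(s)}Q(s)-J_{\eta(s-\varepsilon)}Q(s-\varepsilon)}{\varepsilon}=S_{v^\varepsilon(s)}Q(s)+J_{\eta(s-\varepsilon)}(\dot Q)^\varepsilon(s).$$
Here $v^\varepsilon(s)=\varepsilon^{-1}(\eta(s)-\eta(s-\varepsilon))$ lies in $H_0^2$. So (10) and (3) give
$$\langle p,\partial_se^\varepsilon\rangle=c_\eta(v^\varepsilon,u,q)+\big(U,A_\eta J_{\eta(\cdot-\varepsilon)}(\dot Q)^\varepsilon\big)_\eta.$$
As $\varepsilon\to0$:

- $v^\varepsilon\to v$ in $L^2(0,T;L^4(I))$;
- $(\dot Q)^\varepsilon\to\dot Q$ in $L^2(0,T;\mathbf L^2)$;
- $A_\eta J_{\eta(\cdot-\varepsilon)}\to\mathrm{Id}$ in operator norm on $\mathbf L^2$, uniformly in time, because $\eta\in C([0,T];C^1(\bar I))$.

With the bound in Lemma 1(ii), these give
$$\langle p,\partial_se^\varepsilon\rangle\to c_\eta(v,u,q)+(U,\dot Q)_\eta\quad\text{in }L^1(0,\tau).$$

Before $\tau$ we have $A_\eta e=Q$, so $F(s,\eta,U;e)=f(s,\eta,U;Q)-c_\eta(v,u,q)$. The two terms $c_\eta(v,u,q)$ cancel. By (10), the limit of (11) is exactly (1). This proves (c), and the theorem. ∎

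## References

- [B] A. Bensoussan, *Stochastic Navier–Stokes equations*, Acta Appl. Math. 38 (1995).
- [BHR] F. Brandt, M. Hieber, A. Roy, *Stochastically forced Navier–Stokes equations interacting with an elastic structure*, arXiv:2606.28131.
- [BM] D. Breit, P. R. Mensah, *Strong transport noise prevents self-intersection in 2D fluid-structure interaction*, arXiv:2610.09811.
- [BMM] D. Breit, P. R. Mensah, T. C. Moyo, *Martingale solutions in stochastic fluid-structure interaction*, arXiv:2310.08519.
- [CDEG] A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont, *Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate*, J. Math. Fluid Mech. 7 (2005).
- [CKMT] S. Čanić, J. Kuan, B. Muha, K. Tawri, *Deterministic and Stochastic Fluid-Structure Interaction*, Birkhäuser, 2025.
- [DGT] A. Debussche, N. Glatt-Holtz, R. Temam, *Local martingale and pathwise solutions for an abstract fluids model*, Physica D 240 (2011).
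- [DZ] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
- [EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [FG] F. Flandoli, D. Gatarek, *Martingale and stationary solutions for stochastic Navier–Stokes equations*, Probab. Theory Related Fields 102 (1995).
- [H] E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951).
- [LR] D. Lengeler, M. Růžička, *Global weak solutions for an incompressible Newtonian fluid interacting with a linearly elastic Koiter shell*, arXiv:1207.3696.
- [MS] B. Muha, S. Schwarzacher, *Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions*, arXiv:1906.01962.
- [SS] S. Schwarzacher, P. Su, *Existence of strong solutions for a perfect elastic beam interacting with Navier–Stokes equations*, arXiv:2308.04253.
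- [T1] K. Tawri, *A 2D stochastic fluid-structure interaction problem in compliant arteries with non-zero longitudinal displacement*, arXiv:2311.06987.
- [T2] K. Tawri, *A stochastic fluid-structure interaction problem with the Navier slip boundary condition*, arXiv:2402.13303.
- [TC] K. Tawri, S. Čanić, *Existence of martingale solutions to a nonlinearly coupled stochastic fluid-structure interaction problem*, arXiv:2310.03961.
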